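\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EA}{\operatorname{EA}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\IP}{\operatorname{IP}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\NBC}{\operatorname{NBC}}
\newcommand{\aNBC}{\Delta^{\textup{nbc}}}

\title[Shelling the augmented external activity complex]{A Greedy Shelling of the Augmented External Activity Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Berget and Morales proved that every linear extension of the external/internal order on the independent sets of a matroid shells its augmented external activity complex. We give a short, self-contained proof, in which the greedy algorithm finds the first facet containing a given face. The restriction sets and the $h$-vector come from the same step. The proof applies to every linear extension of the weaker external order, and it has the shelling theorem of Ardila, Castillo and Samper as a corollary. We also recover the $H$-shelling property and the corresponding results for the augmented no broken circuit complex.
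\end{abstract}
\maketitle

\section{Introduction}
A \textit{shelling} of a pure simplicial complex lists the facets so that the faces first appearing in each facet form an interval. The existence of such a list forces the complex to be Cohen--Macaulay, and the bottoms of the intervals determine its $h$-vector. The independence complex and the no broken circuit complex of a matroid are classical examples, and their shellings are closely tied to internal and external activity; see \cite{bjorner}.

The \textit{external activity complex} has one facet for each basis of an ordered matroid. Ardila and Boocher \cite{AB} found it by degenerating the closure of a linear space in a product of projective lines. Ardila, Castillo and Samper \cite{ACS} then showed that it is shelled by every linear extension of Las Vergnas's external/internal order on bases \cite{LV}. Berget and Morales \cite{BM} extended both the complex and the order from bases to independent sets.

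The purpose of this note is to give a simpler proof of their main theorem, which follows. We write $x_S=\{x_e:e\in S\}$, similarly for $y$ and $z$, and denote unions of such sets by juxtaposition.

\begin{theorem*}[Berget--Morales]
Let $M$ be a matroid on a linearly ordered set $E$. Write each independent set as $I=B\setminus Y$, where $B$ is a basis and $Y\subseteq\IA(B)$, and let $\Delta_M$ be the complex whose facets are the sets
\[
x_{I\cup\EP(I)}\,y_Y\,z_{I\cup\EA(I)}.
\]
\begin{enumerate}
\item The external activity complex of $M$ is a subcomplex of $\Delta_M$.
\item Every linear extension of the external/internal order on independent sets shells $\Delta_M$, which is therefore Cohen--Macaulay.
\item Up to trailing zeros, the $h$-vector of $\Delta_M$ equals the $f$-vector of the independence complex of $M$.
\item There is a shellable complex $\aNBC_M$ with $\NBC(M)\subseteq\aNBC_M\subseteq\Delta_M$ whose $h$-vector is the $f$-vector of the no broken circuit complex $\NBC(M)$.
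\end{enumerate}
\end{theorem*}

\subsection{Method and Earlier Work}
The only earlier proof we know is the one in \cite{BM}. Given two facets, it constructs a third that verifies the shelling condition. To do so it takes the basis exchange built in the proof of the main theorem of \cite{ACS} and extends it to independent sets, in two cases and five lemmas. A separate argument then finds the restriction sets.

We start from a single face instead. If its $z$-vertices are $z_S$ and $I$ is the greedy basis of $S$, then the first facet containing it is the one indexed by $I$. Once activities are written in terms of matroid closure, this follows from the monotonicity of closure. No basis exchange is needed, and no result of \cite{ACS}, \cite{BM} or \cite{LV} is used to prove the theorem above.

Several ingredients are known, and we reprove what we need of them. The intervals $[I,I\cup\EA(I)]$ partition the subsets of $E$, by Dawson \cite{dawson} in complemented form and by Gillespie \cite[Theorem~3]{gillespie}. Gillespie also identifies the bottom of the interval containing $S$ as its greedy basis, and defines the external order on independent sets used below. Part (a) of Lemma~\ref{lem:mono} is essentially Las Vergnas's result that $S\mapsto S\cup\EA(S)$ is a closure operator \cite[Proposition~2.2]{LV}. Our contribution is the observation that the Dawson--Gillespie partition, applied to the $z$-vertices of faces, is the interval partition of a shelling of $\Delta_M$.

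\subsection{Organization}
Section~\ref{sec:act} expresses activities through closure, and Section~\ref{sec:shell} recalls a standard criterion for shellings. Parts (1) and (2) of the theorem are proved in Section~\ref{sec:aug}. Section~\ref{sec:res} deduces part (3), the $H$-shelling property and the theorem of \cite{ACS}. Part (4) is proved in Section~\ref{sec:nbc}.

\section{Matroid Activities}\label{sec:act}
Throughout, $M$ is a matroid of rank $r$ on a linearly ordered set $E$ of size $n$, with closure operator $\cl$. For $S\subseteq E$ and $e\in E$, let $S_{<e}$ and $S_{>e}$ consist of the elements of $S$ smaller and larger than $e$. We omit the braces around singletons.

We use two textbook facts \cite{oxley}. First, suppose $e\notin X$. Then $e\in\cl(X)$ if and only if some circuit through $e$ lies in $X\cup e$, and $e\notin\cl(X)$ if and only if some cocircuit through $e$ is disjoint from $X$. Second, the \emph{greedy algorithm} reads a list of elements and keeps each one that is outside the closure of those before it. At every stage, the elements kept are independent and span the elements read.

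\subsection{Activities}
Our conventions are those of \cite{BM}. Those of \cite{ACS,gillespie} differ by reversing the order on $E$.

\begin{definition}
Let $I$ be independent. An element $e\notin I$ is \emph{externally active} if it is the maximum of a circuit contained in $I\cup e$. An element $e\in I$ is \emph{internally active} if it is the maximum of a cocircuit contained in $(E\setminus I)\cup e$. These elements form the sets $\EA(I)$ and $\IA(I)$. The sets of \emph{passive} elements are $\EP(I)=E\setminus(I\cup\EA(I))$ and $\IP(I)=I\setminus\IA(I)$.
\end{definition}

The first fact above, applied to $X=I_{<e}$ and to $X=I_{<e}\cup E_{>e}$, gives
\begin{align}
\EA(I)&=\{e\in E: e\in\cl(I_{<e})\},\label{eq:EA}\\
\IP(I)&=\{e\in I: e\in\cl(I_{<e}\cup E_{>e})\}.\label{eq:IP}
\end{align}
In \eqref{eq:EA} the condition $e\notin I$ is automatic, as $I$ is independent.

The definition of $\Delta_M$ rests on the following decomposition, due to Crapo \cite{crapo}. We prove it together with a third closure formula.

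\begin{proposition}\label{prop:Y}
For each independent set $I$ there is a unique basis $B_I$ containing $I$ such that $Y_I:=B_I\setminus I$ lies in $\IA(B_I)$. Moreover,
\begin{equation}\label{eq:Y}
Y_I=\{e\in E: e\notin\cl(I\cup E_{>e})\}.
\end{equation}
\end{proposition}
\begin{proof}
Let $Y$ be the right side of \eqref{eq:Y}. Run the greedy algorithm on $I$ followed by $E\setminus I$ in decreasing order. It returns the basis $B=I\cup Y$, so $|Y|=r-|I|$. For $e\in Y$, the elements kept before $e$ span $E_{>e}$. Hence $\cl(B_{<e}\cup E_{>e})\subseteq\cl(B\setminus e)$, which does not contain $e$, and $e\in\IA(B)$ by \eqref{eq:IP}.

Let $B'\supseteq I$ be any basis with $B'\setminus I\subseteq\IA(B')$. For $e\in B'\setminus I$ we have $I\cup E_{>e}\subseteq B'_{<e}\cup E_{>e}$, so $e\in Y$ by \eqref{eq:IP}. Thus $B'\subseteq B$, and $B'=B$.
\end{proof}

\subsection{Active orders for independent sets}
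\begin{definition}\label{def:orders}
Let $I$ and $J$ be independent. In the \emph{external/internal order} of \cite{BM}, the relation $I\leq_{ext/int}J$ means that either
\begin{itemize}
\item $B_I=B_J$ and $I\subseteq J$, or
\item $B_I\neq B_J$ and $\IP(I)\cup\EA(I)\subseteq\IP(J)\cup\EA(J)$.
\end{itemize}
In the \emph{external order}, the relation $I\leq_{ext}J$ means that $I\subseteq J\cup\EA(J)$.
\end{definition}

The three closure formulas yield the three parts of our key lemma.

\begin{lemma}\label{lem:mono}
If $I\leq_{ext}J$, then
\[
\textup{(a)}\ \ \EA(I)\subseteq\EA(J),\qquad
\textup{(b)}\ \ Y_J\subseteq Y_I,\qquad
\textup{(c)}\ \ I\leq_{ext/int}J.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:EA}, every $a\in I$ lies in $J$ or in $\cl(J_{<a})$. Therefore
\[
I\subseteq\cl(J)\qquad\text{and}\qquad I_{<e}\subseteq\cl(J_{<e})\quad\text{for all }e\in E.
\]
Now (a) follows from \eqref{eq:EA}, and (b) follows from \eqref{eq:Y}. Likewise \eqref{eq:IP} gives $\IP(I)\cap J\subseteq\IP(J)$, while $\IP(I)\setminus J\subseteq\EA(J)$ by hypothesis. Together with (a), this proves (c) when $B_I\neq B_J$. When $B_I=B_J$, the set $I\cup J$ is independent and lies in $\cl(J)$, so $I\subseteq J$.
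\end{proof}

By (a), the relation $I\leq_{ext}J$ is equivalent to $I\cup\EA(I)\subseteq J\cup\EA(J)$, which is Gillespie's definition. In particular it is reflexive and transitive. It is also antisymmetric, because $I\leq_{ext}J\leq_{ext}I$ gives $\EA(I)=\EA(J)$ and hence $I=J$.

\section{Shellings}\label{sec:shell}
An ordering $F_1,\dots,F_s$ of the facets of a pure complex is a \emph{shelling} if, whenever $i<k$, there are $j<k$ and $v\in F_k$ such that $F_i\cap F_k\subseteq F_j\cap F_k=F_k\setminus v$. The subsets of $F_k$ lying in no earlier facet then form an interval $[R_k,F_k]$, and $R_k$ is the \emph{restriction set} of $F_k$.

A shellable complex is Cohen--Macaulay over every field \cite[Theorem~5.1.13]{BH}. The entry $h_i$ of its $h$-vector is the number of restriction sets of size $i$ \cite[Proposition~7.2.3]{bjorner}. We index $f$-vectors so that $f_i$ is the number of faces of size $i$.

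The following criterion is standard; compare \cite[Proposition~2.5]{BW}.

\begin{lemma}\label{lem:crit}
Let $F_1,\dots,F_s$ be the facets of a pure complex, and let $R_i\subseteq F_i$. Suppose that
\begin{enumerate}
\item[(S1)] every face lies in some interval $[R_i,F_i]$, and
\item[(S2)] $R_i\subseteq F_j$ implies $i\leq j$.
\end{enumerate}
Then $F_1,\dots,F_s$ is a shelling with restriction sets $R_1,\dots,R_s$.
\end{lemma}
\begin{proof}
Let $\sigma\subseteq F_k$. If $R_k\subseteq\sigma$, then no earlier facet contains $\sigma$, by (S2). Otherwise (S1) gives $j\neq k$ with $R_j\subseteq\sigma\subseteq F_j$, and $j<k$ by (S2). So the new faces of $F_k$ form the interval $[R_k,F_k]$.

Given $i<k$, use (S2) to choose $v\in R_k\setminus F_i$. The face $F_k\setminus v$ is not new, so it lies in some $F_j$ with $j<k$. Then $F_i\cap F_k\subseteq F_k\setminus v=F_j\cap F_k$.
\end{proof}

\section{The Augmented External Activity Complex}\label{sec:aug}
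\subsection{Basic properties and the shelling theorem}
Since $I\cup\EP(I)=E\setminus\EA(I)$, the complex $\Delta_M$ is generated by the sets
\[
F(I)=x_{E\setminus\EA(I)}\,y_{Y_I}\,z_{I\cup\EA(I)},\qquad I\text{ independent}.
\]
Each has $n+|Y_I|+|I|=n+r$ vertices. They are distinct, because $I$ is the set of $e$ for which both $x_e$ and $z_e$ lie in $F(I)$. So $\Delta_M$ is pure, and these are its facets.

For a basis $B$ we have $Y_B=\emptyset$, so $F(B)=x_{B\cup\EP(B)}z_{B\cup\EA(B)}$. By definition, these sets are the facets of the external activity complex $\underline{\Delta_M}$. This is part (1) of the theorem in the introduction. The next result contains part (2).

\begin{theorem}\label{thm:main}
Every linear extension of $\leq_{ext}$, and in particular every linear extension of $\leq_{ext/int}$, gives a shelling of $\Delta_M$. The restriction set of $F(I)$ is $z_I$.
\end{theorem}

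\subsection{An example}
Before the proof, we show the greedy rule at work.

\begin{example}
Let $M$ be the uniform matroid of rank $2$ on $1<2<3$.
\[
\begin{array}{c|ccl}
I&\EA(I)&Y_I&F(I)\\ \hline
\emptyset&\emptyset&23&x_{123}\,y_{23}\\
1&\emptyset&3&x_{123}\,y_3\,z_1\\
2&\emptyset&3&x_{123}\,y_3\,z_2\\
3&\emptyset&2&x_{123}\,y_2\,z_3\\
13&\emptyset&\emptyset&x_{123}\,z_{13}\\
23&\emptyset&\emptyset&x_{123}\,z_{23}\\
12&3&\emptyset&x_{12}\,z_{123}
\end{array}
\]
Consider a face of $F(12)$ whose $z$-vertices are $z_S$, and run the greedy algorithm on $S$ in increasing order. If $S$ is $12$ or $123$, the output is $12$ and the face is new. Otherwise the output is $S$, and the face already lies in $F(S)$.

The rows of the table form a linear extension of $\leq_{ext}$. They do not form a linear extension of $\leq_{ext/int}$, since $23\leq_{ext/int}1$. Thus Theorem~\ref{thm:main} provides more shellings than part (2) asserts.
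\end{example}

\subsection{Proof of the shelling theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mono}(c), a linear extension of $\leq_{ext/int}$ is also a linear extension of $\leq_{ext}$. Order the facets by any linear extension of $\leq_{ext}$, and apply Lemma~\ref{lem:crit} to the subsets $z_I\subseteq F(I)$. Condition (S2) holds because $z_I\subseteq F(J)$ says exactly that $I\leq_{ext}J$.

For (S1), take a face $\sigma=x_Uy_Tz_S$ and a facet $F(J)$ containing it. Run the greedy algorithm on $S$ in increasing order, and let $I$ be the independent set it returns. Each rejected element $e$ lies in $\cl(I_{<e})$, so \eqref{eq:EA} gives
\[
I\subseteq S\subseteq I\cup\EA(I).
\]
Since $I\subseteq S\subseteq J\cup\EA(J)$, we have $I\leq_{ext}J$. Parts (a) and (b) of Lemma~\ref{lem:mono} now give
\[
U\subseteq E\setminus\EA(J)\subseteq E\setminus\EA(I)
\qquad\text{and}\qquad
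T\subseteq Y_J\subseteq Y_I.
\]
The two displays say that $z_I\subseteq\sigma\subseteq F(I)$.
\end{proof}

\section{Restriction Sets}\label{sec:res}
\subsection{The $h$-vector and $H$-shellings}
Counting the restriction sets $z_I$ by size proves part (3).

\begin{corollary}
For every $i$, the entry $h_i$ of the $h$-vector of $\Delta_M$ is the number of independent sets of $M$ of size $i$.
\end{corollary}

Given a shelling and a face $\sigma$, let $R(\sigma)$ be the restriction set of the first facet containing $\sigma$. The shelling is an \emph{$H$-shelling} if, for every facet $F$ and every $\sigma\subseteq F$, we have $\sigma\cap R(F)\subseteq R(\sigma)$. This notion is due to Edelman and Reiner \cite{ER}, and we have stated it in the form used in \cite{BM}. There the next result is proved for linear extensions of $\leq_{ext/int}$.

\begin{corollary}
The shellings in Theorem~\ref{thm:main} are $H$-shellings.
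\end{corollary}
\begin{proof}
Let $\sigma\subseteq F(J)$ have $R(\sigma)=z_I$, and let $z_e\in\sigma$ with $e\in J$. Since $z_I\subseteq F(J)$, Lemma~\ref{lem:mono}(a) gives $\EA(I)\subseteq\EA(J)$, so $e\notin\EA(I)$. As $z_e\in\sigma\subseteq F(I)$, it follows that $e\in I$.
\end{proof}

\subsection{The external activity complex}
The theorem of \cite{ACS}, on whose proof \cite{BM} builds, can now be deduced. For bases $A$ and $B$, the relation $A\leq_{ext/int}B$ is characterized in \cite{ACS} by $\IP(A)\cap\EP(B)=\emptyset$. This agrees with Definition~\ref{def:orders} by \cite[Proposition~6.3]{LV}, and we use this form for the next statement only.

\begin{corollary}[Ardila--Castillo--Samper]
Every linear extension of $\leq_{ext/int}$ on the bases of $M$ shells $\underline{\Delta_M}$, and the restriction set of $F(B)$ is $z_{\IP(B)}$.
\end{corollary}
\begin{proof}
Condition (S2) holds because $z_{\IP(A)}\subseteq F(B)$ means that $\IP(A)\cap\EP(B)=\emptyset$.

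For (S1), let $\sigma\in\underline{\Delta_M}$. By Theorem~\ref{thm:main} there is an $I$ with $z_I\subseteq\sigma\subseteq F(I)$. Put $A=B_I$, so that $\IP(A)\subseteq I\subseteq A$ and $\EA(I)\subseteq\EA(A)$. Conversely, let $e\in\EA(A)$ be the maximum of a circuit $\gamma\subseteq A\cup e$. Every $a\in\gamma\setminus e$ lies in $\cl(\gamma\setminus a)\subseteq\cl(A_{<a}\cup E_{>a})$. Hence $\gamma\setminus e\subseteq\IP(A)\subseteq I$ by \eqref{eq:IP}, and $e\in\EA(I)$. Thus $\EA(I)=\EA(A)$, and all $x$- and $z$-vertices of $F(I)$ lie in $F(A)$. Since $\sigma$ has no $y$-vertices, $z_{\IP(A)}\subseteq\sigma\subseteq F(A)$.
\end{proof}

\section{The augmented no broken circuit complex}\label{sec:nbc}
A \emph{broken circuit} is a set $\gamma\setminus\max\gamma$, where $\gamma$ is a circuit. The complex $\NBC(M)$ consists of the sets containing no broken circuit, and these are all independent. Following \cite{BM}, let $\aNBC_M$ be the complex with facets
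\[
G(I)=y_{Y_I}z_I,\qquad I\in\NBC(M).
\]
(If $M$ has a loop, both complexes are void and there is nothing to prove.) Each $G(I)$ has $r$ vertices and lies in $F(I)$, so $\aNBC_M$ is a pure subcomplex of $\Delta_M$. Its faces without $y$-vertices are the sets $z_I$ with $I\in\NBC(M)$, and these form a copy of $\NBC(M)$. The next result completes the proof of part (4).

\begin{theorem}
Every linear extension of inclusion on $\NBC(M)$, and in particular every linear extension of $\leq_{ext/int}$ on $\NBC(M)$, gives an $H$-shelling of $\aNBC_M$. The restriction set of $G(I)$ is $z_I$, so the $h$-vector of $\aNBC_M$ equals the $f$-vector of $\NBC(M)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:mono}(c), $I\subseteq J$ implies $I\leq_{ext/int}J$, so it suffices to treat linear extensions of inclusion. Condition (S2) holds because $z_I\subseteq G(J)$ means that $I\subseteq J$. For (S1), let $\sigma=y_Tz_S\subseteq G(J)$. Then $S\subseteq J$, so $S\in\NBC(M)$, and $T\subseteq Y_J\subseteq Y_S$ by \eqref{eq:Y}. Hence $z_S\subseteq\sigma\subseteq G(S)$, and Lemma~\ref{lem:crit} applies. Finally, $R(\sigma)=z_S$ contains every $z$-vertex of $\sigma$, so the shelling is an $H$-shelling.
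\end{proof}

\section{Questions}
\begin{enumerate}
\item If a shelling of $\Delta_M$ gives each $F(I)$ the restriction set $z_I$, then $F(I)$ precedes all other facets containing $z_I$. So Theorem~\ref{thm:main} describes all shellings with these restriction sets. Shellings with other restriction sets appear in \cite{BM}. Which families of restriction sets can occur?
\item Berget and Fink \cite{BF} define the external activity complex of a pair of matroids, prove that it is Cohen--Macaulay, and expect it to be shellable. Is there a greedy rule assigning a facet to each of its faces for which (S1) and (S2) hold?
\end{enumerate}

\end{document}
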